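\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Bl}{\mathrm{Bl}_{\mathrm{pt}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Proj}{Proj}

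\title{A volume gap for normal varieties with semistable tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14D06, 14M25, 52A40}

\begin{document}

\begin{abstract}
Let $X$ be a normal projective variety of dimension $n\geq 2$ whose tangent sheaf is semistable for some polarisation. We show that $X$ is a projective space or has anticanonical volume at most $(n+1)^n-(n-1)^n$. The bound is optimal, and for $n\geq 3$ it is attained only by the blow-up of $\PP^n$ in a point. In particular a normal degeneration of $\PP^n$ with semistable tangent sheaf is isomorphic to $\PP^n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

It is classical that a projective manifold which is a limit of projective spaces is again a projective space. This fails for singular limits, the first example being $\PP(1,1,4)$. H\"oring and Peternell showed that the failure is detected by the tangent sheaf:

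\begin{theorem}[{\cite[Thm.1.2]{HP24}}]\label{thm-HP}
A normal projective klt degeneration of $\PP^n$ with semistable tangent sheaf is isomorphic to $\PP^n$.
\end{theorem}

Such a degeneration has anticanonical degree $(n+1)^n$, and we now know that this value is extremal. Fujita \cite{Fuj18} proved that $(-K_X)^n\leq (n+1)^n$ for a K-semistable Fano manifold, with equality only for $\PP^n$. Lyu and Zhang \cite[Thm.1.2]{LZ26} obtained the same conclusion assuming only that $T_X$ is semistable with respect to $-K_X$. They also proved the inequality for other polarisations, and explained how to treat K-semistable klt Fano varieties. Bie and Yu \cite[Sect.3]{BY26} gave a version of the inequality for normal varieties which involves all the Harder--Narasimhan slopes of $T_X$.

These results do not say how close to $(n+1)^n$ the degree of another variety can be. For K-semistable Fano manifolds the next value is $2n^n$, by a theorem of Li and Miao \cite{LM25}. We determine the next value under slope semistability. We allow any polarisation and any normal singularities, and $-K_X$ need not be ample or even $\Q$-Cartier.

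\begin{theorem}\label{thm-main}
Let $X$ be a normal projective variety of dimension $n\geq 2$ such that $T_X$ is semistable with respect to some ample divisor. If $X\not\simeq\PP^n$, then
$$
\vol(-K_X)\leq (n+1)^n-(n-1)^n .
$$
For $n\geq 3$ equality holds if and only if $X$ is the blow-up $\Bl\PP^n$ of a point.
\end{theorem}

The variety $\Bl\PP^n$ satisfies the hypothesis (Example \ref{ex-blowup}), so the bound is optimal in every dimension. Its ratio to $(n+1)^n$ is at most $\frac89$ and tends to $1-e^{-2}$. As a consequence the klt assumption in Theorem \ref{thm-HP} can be dropped, and a second manifold has the same rigidity property:

\begin{corollary}\label{cor-degen}
Let $Y=\PP^n$ with $n\geq 2$, or $Y=\Bl\PP^n$ with $n\geq 3$. Let $X$ be a normal degeneration of $Y$. If $T_X$ is semistable with respect to some ample divisor, then $X\simeq Y$.
\end{corollary}

In view of \cite{LM25} one might expect the bound to drop to $2n^n$ for the anticanonical polarisation. It does drop, but in general not that far. Denote by $M_n$ the supremum of $(-K_X)^n$ over all normal projective $n$-folds $X\not\simeq\PP^n$ such that $-K_X$ is an ample $\Q$-Cartier divisor and $T_X$ is semistable with respect to $-K_X$.

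\begin{theorem}\label{thm-anticanonical}
For every $n\geq 4$ there is a $\Q$-factorial terminal Fano $n$-fold of Picard number one and degree $\frac34(n+1)^n$ whose tangent sheaf is stable. For every $n\geq 3$ the supremum $M_n$ is attained, and
$$
\max\left\{2n^n,\ \tfrac34(n+1)^n\right\}\leq M_n<(n+1)^n-(n-1)^n .
$$
In particular $M_n>2n^n$ for $n\geq 26$.
\end{theorem}

We do not determine the exact value of $M_n$.

\subsection{Outline of the paper}

We study the Okounkov body $\Delta\subset\R^n_{\geq 0}$ of $-K_X$ with respect to very general coordinates at a very general point. Semistability enters only through the jet inequality of Lyu and Zhang, which says that the coordinates of the barycentre of $\Delta$ have sum at most $n$. This cannot give a gap by itself, since it holds for bodies arbitrarily close to the simplex of $\PP^n$.

The missing rigidity comes from adjunction. He, Testorf and Wang \cite{HTW23} showed that interior lattice points of Okounkov bodies yield sections of adjoint bundles. In Section \ref{sec-body} we combine this with Thurston's theorem on integral norms \cite{Thu86}: if $(1,\dots,1)$ is an interior point of $\Delta$, then $\Delta$ is cut out of the orthant by inequalities
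$$
\sum_i u_i(x_i-1)\leq 1,\qquad u_i\in\Z,\quad u_1\geq\dots\geq u_n\geq 0 .
$$
For flag varieties the integrality of the dual polytope was observed by Steinert \cite{Ste19}.

Section \ref{sec-volume} contains the main work. We first show that a single inequality with $u_1\geq 3$ costs too much volume, in every dimension. This estimate also covers the case where $(1,\dots,1)$ is not an interior point. When all coefficients are at most two, the inequalities have to be considered simultaneously, and we do so by integrating over two-dimensional slices. Only the polytopes of $\PP^n$ and $\Bl\PP^n$ remain. We recover $X$ from its polytope in Section \ref{sec-stability}, and Section \ref{sec-examples} contains the examples.

\section{Notation and basic facts}

We work over $\C$, and semistability means slope semistability \cite{HL10}. For a normal projective variety $X$ of dimension $n$ we set
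$$
R_k:=H^0(X,\sO_X(-kK_X)),\qquad R:=\bigoplus_{k\geq 0}R_k,\qquad
\vol(-K_X):=\limsup_{k\to\infty}\frac{\dim R_k}{k^n/n!}.
$$
We call $X$ a normal degeneration of a manifold $Y$ if there is a projective morphism $\pi:\mathcal X\to\D$ from a normal complex space onto the unit disc whose scheme-theoretic fibres are $X$ over $0$ and $Y$ over every $t\neq 0$.

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$, and set $\one:=\sum e_i$ and $|x|:=\sum x_i$. For $t\in\R$ we set $t_+:=\max(t,0)$. We will use three classical results on volumes.

\begin{fact}[\cite{Gru60}]\label{fact-grunbaum}
A closed half-space containing the barycentre of a convex body in $\R^n$ contains at least the fraction $(\frac n{n+1})^n>\frac1e$ of its volume.
\end{fact}

\begin{fact}[\cite{Pre73}]\label{fact-prekopa}
Convolutions of log-concave functions are log-concave.
\end{fact}

\begin{fact}\label{fact-hoeffding}
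Cut $[0,1]$ into $N+1$ intervals by $N$ independent uniform points, and let $S$ be the total length of $b$ intervals in specified positions. If $p<1$ and $1\leq b\leq Np$, then
$$
\Pr(S>p)\geq\Big(\frac{N(1-p)}{j}\Big)^{j},\qquad j:=N+1-b .
$$
Indeed the lengths are exchangeable, so $\Pr(S>p)$ is the probability of at most $b-1$ successes in $N$ independent trials with success probability $p$. Since $b-1\leq Np-1$, Hoeffding's theorem \cite[Thm.4]{Hoe56} says that this probability does not increase if we change the individual success probabilities while keeping their sum. Now take $b-1$ certain successes and $j$ trials which fail with probability $N(1-p)/j$.
\end{fact}

\section{The anticanonical body}\label{sec-body}

\begin{setup}\label{setup}
Let $X$ be a normal projective variety of dimension $n\geq 2$ with $\vol(-K_X)>0$. For $\alpha,\beta\in\N^n$ we write $\alpha\prec\beta$ if the first non-zero entry of $(|\beta|-|\alpha|,\beta_1-\alpha_1,\dots,\beta_n-\alpha_n)$ is positive. Given coordinates $z$ centred at $p\in X_\reg$ and $0\neq s\in R_k$, let $\nu(s)$ be the smallest exponent in the Taylor expansion of $s$. We set
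$$
\Gamma_k:=\nu(R_k\setminus 0),\qquad \Delta:=\overline{\textstyle\bigcup_{k\geq 1}\frac1k\Gamma_k}\subset\R^n_{\geq 0}.
$$
Then $\#\Gamma_k=\dim R_k$ and $\Gamma_k+\Gamma_l\subset\Gamma_{k+l}$, so $\Delta$ is convex. It is compact, since the multiplicity of a divisor at $p$ is bounded by its degree in a projective embedding.

We choose the coordinates as follows. Fix algebraic \'etale coordinates $z^0$ on an open subset of $X_\reg$, and a ball on which they form a chart. For $a$ in this ball and $g\in\mathrm{GL}_n(\C)$ define $z$ by $z^0=a+gz$. For every $k$ and $\alpha$ consider the linear map on $R_k$ given by the Taylor coefficients with exponents $\prec\alpha$. We take $(a,g)$ very general, so that each of these countably many maps has its maximal rank. Each rank is then constant near $(a,g)$.
\end{setup}

The following is the differentiation argument of \cite{EKL95} together with the Borel-fixed property of generic Okounkov bodies \cite{FL25}.

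\begin{lemma}\label{lem-generic}
Let $x\in\Delta$ and $0\leq\varepsilon\leq x_i$. Then $x-\varepsilon e_i\in\Delta$, and $x-\varepsilon e_i+\varepsilon e_j\in\Delta$ for every $j>i$.
\end{lemma}

\begin{proof}
Let $f$ be the local expression of a section in $R_k$ with $\nu(f)=\alpha$ and $\alpha_i>0$. Let $\partial$ be $\partial/\partial z_i$ or $z_j\partial/\partial z_i$, and let $\gamma_\tau$ be its flow, which consists of affine maps. Since the ranks are locally constant, $f$ extends to a holomorphic family $f_\tau\in R_k$ such that $f_\tau\circ\gamma_\tau$ has no term with exponent $\prec\alpha$. The derivative $\dot f+\partial f$ at $\tau=0$ has no such term either. The smallest exponent of $\partial f$ is $\alpha'=\alpha-e_i$, resp. $\alpha'=\alpha-e_i+e_j$, and $\alpha'\prec\alpha$. Hence $\alpha'=\nu(\dot f)\in\Gamma_k$.

By iteration and continuity we obtain the statement for $\varepsilon=x_i$. The general case follows by convexity.
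\end{proof}

For line bundles on projective manifolds the next statement is due to He, Testorf and Wang \cite[Sect.1.2]{HTW23}. We include a proof since $K_X$ is only a Weil divisor.

\begin{lemma}\label{lem-adjoint}
Let $k\geq 0$ and $m\in\Z^n\cap\Int((k+1)\Delta)$. Then $m-\one\in\Gamma_k$.
\end{lemma}

\begin{proof}
Note that $m-\one\in\N^n$. Choose $l\geq 1$ and $s_1,\dots,s_N\in R_l$ such that $m$ is in the interior of the convex hull of the points $\frac{k+1}{l}\nu(s_j)$. Let $X^0\subset X_\reg$ be an affine neighbourhood of $p$ on which $z$ is \'etale and vanishes only at $p$. We trivialise $K_{X^0}$ by $dz=dz_1\wedge\dots\wedge dz_n$. Let $f_j$ be the function representing $s_j$, and let $(g_\beta)_{\beta\in\Gamma_k}$ represent a basis of $R_k$ with $\nu(g_\beta)=\beta$. We normalise all leading coefficients to be one.

Set $\theta_i:=M^n+M^{n-i}$ for a large integer $M$. If $f$ is one of the $f_j$ or $g_\beta$, then $z^{\nu(f)}$ is its unique term of smallest $\theta$-weight. Consider
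$$
\mathcal U:=\{(y,w,t)\in X^0\times\C^n\times\D \ :\ z_i(y)=t^{\theta_i}w_i\ \text{ for all } i\}.
$$
This is a Stein manifold, \'etale over $\C^n\times\D$. Its fibre $\mathcal U_t$ is isomorphic to $X^0$ for $t\neq 0$, and $\mathcal U_0=\{p\}\times\C^n$. The functions $\tilde f:=t^{-\theta\cdot\nu(f)}f(y)$ are holomorphic on $\mathcal U$ and restrict to $w^{\nu(f)}$ on $\mathcal U_0$. Thus
$$
\varphi:=\tfrac{k+1}{l}\log\textstyle\sum_j|\tilde f_j|^2
$$
is plurisubharmonic. Substituting $\rho_i=\log|w_i|^2$ we get
$$
\int_{\mathcal U_0}|w^{m-\one}|^2e^{-\varphi}
\leq\pi^n\int_{\R^n}\exp\Big(m\cdot\rho-\tfrac{k+1}{l}\max_j\nu(s_j)\cdot\rho\Big)d\rho<\infty
$$
by the choice of the $s_j$.

The Ohsawa--Takegoshi theorem \cite{OT87} states that on a Stein manifold, a holomorphic top form on a smooth fibre of a bounded holomorphic function $t$ which is $L^2$ for a plurisubharmonic weight extends, after wedging with $dt$, to a holomorphic top form which is $L^2$ for this weight. So there is a holomorphic function $G$ on $\mathcal U$ with $G|_{\mathcal U_0}=w^{m-\one}$ and $\int|G|^2e^{-\varphi}|dw\wedge dt|^2<\infty$. For almost every $t$ the restriction $G_t$ to $\mathcal U_t\simeq X^0$ therefore satisfies
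$$
\int_{X^0}|G_t|^2\Big(\sum_j|f_j|^2\Big)^{-\frac{k+1}{l}}|dz|^2<\infty .
$$
If we view $G_t$ as a section of $-kK_{X^0}$, the integrand has the same form in every coordinate system. The $s_j$ are holomorphic on $X_\reg$, so this section is locally $L^2$ on $X_\reg$. Hence it extends to $X_\reg$, and by normality and GAGA it belongs to $R_k$.

Thus, in the chart $(w,t)$ around $(p,0,0)$, the functions $G(\cdot,t)$ and $\tilde g_\beta(\cdot,t)$ are linearly dependent for almost every $t$. This is a closed condition, so the monomials $w^{m-\one}$ and $w^\beta$, $\beta\in\Gamma_k$, are linearly dependent. This proves the lemma.
\end{proof}

Since $\Gamma_k\subset k\Delta\cap\Z^n$, the lemma implies that
\begin{equation}\label{eq-equi}
\lim_{k\to\infty}k^{-n}\sum_{\alpha\in\Gamma_k}h(\alpha/k)=\int_\Delta h\,dx
\end{equation}
for every continuous function $h$. In particular $\vol(-K_X)=n!\vol\Delta$. For $u\in\R^n_{\geq 0}$ we set
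$$
\Delta_u:=\{x\in\R^n_{\geq 0}\ :\ u\cdot x\leq|u|+1\}.
$$

\begin{proposition}\label{prop-structure}
In the situation of Setup \ref{setup} the following holds:
\begin{enumerate}
\item If $\one\notin\Int\Delta$, there are $u\in\R^n_{\geq 0}$ with $\max u_i$ arbitrarily large and $\Delta\subset\Delta_u$.
\item If $\one\in\Int\Delta$, then $\Delta=\bigcap_{u\in U}\Delta_u$ for a finite set $U\subset\Z^n\setminus 0$ of vectors with $u_1\geq\dots\geq u_n\geq 0$. Moreover $\Gamma_k=k\Delta\cap\Z^n$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem-generic}, $\Delta$ is disjoint from $\one+\R^n_{>0}$. A separating hyperplane gives $0\neq u\in\R^n_{\geq 0}$ with $u\cdot x\leq|u|$ on $\Delta$. Now take multiples of $u$.

(2) If $\alpha\in k\Delta$, then $\alpha+\one\in\Int((k+1)\Delta)$, so the last statement follows from Lemma \ref{lem-adjoint}.

Let $\|y\|:=\min\{t\geq 0: y\in t(\Delta-\one)\}$. Given $y\in\Z^n$, set $k:=\lfloor\|y\|\rfloor$. Then $y+(k+1)\one\in\Int((k+1)\Delta)$, so $y+k\one\in k\Delta$ by Lemma \ref{lem-adjoint}. This means $\|y\|\leq k$. Hence $\|\cdot\|$ takes integer values on $\Z^n$.

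We now use Thurston's theorem \cite{Thu86}, see also \cite{dlS16}. Since $\|\cdot\|$ is not symmetric we give the argument. Let $y$ be a point where $\|\cdot\|$ is differentiable, with gradient $u$. Choose $y_j\in\Z^n$ such that $y_j-jy$ is bounded. By homogeneity, subgradients at $y_j$ and at $y_j+e_i$ converge to $u$. By convexity the integer $\|y_j+e_i\|-\|y_j\|$ lies between their $i$-th components. Hence $u\in\Z^n$. The gradients are bounded and the points of differentiability are dense, so $\|\cdot\|$ is the maximum of finitely many integral linear forms.

Thus $\Delta$ is a polytope whose facets are given by inequalities $u\cdot(x-\one)\leq 1$ with $u\in\Z^n$. A facet which is not in a coordinate hyperplane contains a point with positive coordinates. Applying Lemma \ref{lem-generic} to this point yields $u_i\geq 0$ and $u_i\geq u_j$ for $i<j$.
\end{proof}

\section{Volume estimates}\label{sec-volume}

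\begin{definition}
A convex body $\Delta\subset\R^n_{\geq 0}$ is {\em admissible} if $\int_\Delta(n-|x|)\,dx\geq 0$. Its relative volume is $v(\Delta):=n!\vol\Delta/(n+1)^n$.
\end{definition}

The anticanonical polytopes of $\PP^n$ and $\Bl\PP^n$ are
$$
\Sigma:=\Delta_\one=\{x\in\R^n_{\geq 0}:|x|\leq n+1\},\qquad \Sigma':=\Sigma\cap\Delta_{e_1}=\Sigma\cap\{x_1\leq 2\}.
$$
We have $v(\Sigma)=1$ and
\begin{equation}\label{eq-vn}
v_n:=v(\Sigma')=1-\Big(\frac{n-1}{n+1}\Big)^n>1-e^{-2}>0.8646 .
\end{equation}

\subsection{Large coefficients}

\begin{proposition}\label{prop-steep}
Let $\Delta$ be admissible. Assume that $\Delta\subset\Delta_u$ for some $u\in\R^n_{\geq 0}$ with $\max u_i\geq A\geq 1$. Then
$$
v(\Delta)\leq B(A):=\frac34\Big(e^{1/3}-\Big(\frac23-\frac1{2A}\Big)^2\Big).
$$
We have $B(3)<0.86$ and $\lim_{A\to\infty}B(A)<0.714$.
\end{proposition}

\begin{proof}
The numerical values follow from $e^{1/3}<1.3957$. We may assume $u_1\geq A$. Set $\varepsilon:=1/A$, $q:=\frac23-\frac\varepsilon2$, $\kappa:=|u|+1$ and $T:=n+\frac43$.

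{\em Step 1. Reduction to a one-dimensional inequality.}
Let $\xi,\xi_1,\dots,\xi_n$ and $\eta$ be independent positive random variables, where $\xi$ and the $\xi_i$ have density $e^{-t}$ and $\eta$ has density $te^{-t}$. The point $T(\xi_1,\dots,\xi_n)/(\sum\xi_i+\eta)$ has density $\frac{(n+1)!}{T^{n+1}}(T-|x|)_+$ on the orthant. It lies in $\Delta_u$ if and only if
$$
Z:=\sum_i\Big(\frac{Tu_i}{\kappa}-1\Big)\xi_i\leq\eta .
$$
Admissibility gives $\frac43\vol\Delta\leq\int_\Delta(T-|x|)\leq\int_{\Delta_u}(T-|x|)_+$, hence
$$
v(\Delta)\leq\frac34\Big(\frac{T}{n+1}\Big)^{n+1}\Pr(Z\leq\eta)\leq\frac34e^{1/3}\Pr(Z\leq\eta).
$$
So it is enough to show that
\begin{equation}\label{eq-goal}
\Pr(Z>\eta)\geq e^{-1/3}q^2 .
\end{equation}
The mean of $Z$ is $m=\frac43-\frac T\kappa$, and the coefficient $c$ of $\xi_1$ satisfies $1+c\geq AT/\kappa$. Thus
\begin{equation}\label{eq-mean}
m\geq\tfrac43-\varepsilon(1+c).
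\end{equation}

{\em Step 2. Comparison with a single exponential variable.}
It suffices to prove \eqref{eq-goal} after adding to $Z$ an independent centred Gaussian of arbitrarily small variance. Then the function $P(t):=\E(Z-t)_+$ satisfies $P(t)>(m-t)_+$, and it is log-concave by Fact \ref{fact-prekopa}. For $d\geq 0$ let $P_d$ be the corresponding function for $Z_d:=m+d(\xi-1)$. For $d>0$ we have
$$
P_d(t)=m-t\ \text{ if } t\leq m-d,\qquad P_d(t)=d\,e^{-(t-m+d)/d}\ \text{ if } t\geq m-d .
$$
Conditioning on $\xi_1$ and using Jensen's inequality, we get $P(1)\geq P_{c_+}(1)$. Since $P_d(1)$ is continuous and unbounded in $d$, there is $d\geq c_+$ with $P_d(1)=P(1)$. From $P(1)>(m-1)_+$ we see that $d>0$ and $m-d<1$.

On $[m-d,\infty)$ the function $\log P-\log P_d$ is concave. It is positive at $m-d$ and vanishes at $1$. Hence $P\geq P_d$ on $(-\infty,1]$ and $P\leq P_d$ on $[1,\infty)$.

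The distribution function $F$ of $\eta$ satisfies $F(s)=\int_0^\infty(s-t)_+(1-t)e^{-t}dt$. Therefore
$$
\Pr(Z>\eta)-\Pr(Z_d>\eta)=\int_0^\infty(P(t)-P_d(t))(1-t)e^{-t}dt\geq 0 .
$$
Together with \eqref{eq-mean} and $d\geq c$ this yields
$$
\Pr(Z>\eta)\geq Q(d):=\E\,F(a+d\xi),\qquad a=a(d):=2q-(1+\varepsilon)d .
$$

{\em Step 3. We show that $Q(d)\geq e^{-1/3}q^2$ for all $d>0$.}
Assume first that $a\leq 0$, and set $w:=1+\frac1d$. Since $e^{qw}\geq eqw$, we have
$$
Q(d)=\E\,e^{(a-\eta)/d}=e^{a/d}w^{-2}=e^{2qw-7/3}w^{-2}\geq e^{-1/3}q^2 .
$$
It remains to show that $Q$ is non-increasing on the initial interval where $a\geq 0$. There we set $D:=a(1+d)+d$ and $\delta:=\varepsilon(1+d)$. Then
$$
Q'(d)=e^{-a}\int_0^\infty(a+dx)(x-1-\varepsilon)e^{-(1+d)x}\,\mathrm dx
=\frac{e^{-a}}{(1+d)^3}\big(d-D(d+\delta)\big).
$$
We have $D\geq d$ and $D\geq a+d=\frac43-\delta>1-\delta$. Hence $D(d+\delta)\geq(1-\delta)d+d\delta=d$, so $Q'(d)\leq 0$.
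\end{proof}

\subsection{Small coefficients}

\begin{proposition}\label{prop-polytopes}
Let $n\geq 2$, and let $\Delta=\bigcap_{u\in U}\Delta_u$ be admissible, where $U\subset\Z^n\setminus 0$ consists of vectors with $u_1\geq\dots\geq u_n\geq 0$. If $\Delta\neq\Sigma$, then $v(\Delta)\leq v_n$. For $n\geq 3$ equality holds only if $\Delta=\Sigma'$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-steep} and \eqref{eq-vn} we may assume that $u_1\leq 2$ for all $u\in U$. We write $\one_k:=e_1+\dots+e_k$.

{\em Step 1. The case $\one\in U$.}
Then $\Delta\subset\Sigma$. If $U\subset\{\one,e_1\}$, then $\Delta$ is $\Sigma$ or $\Sigma'$.

Assume that some $u\in U$ has $u_1=2$. The simplex with vertices $\frac{n+1}2e_1$ and $(n+1)e_1,\dots,(n+1)e_n$ lies in $\Sigma$ and has half its volume. Its barycentre $\one+\frac12e_1$ lies on the hyperplane $u\cdot x=|u|+1$. By Fact \ref{fact-grunbaum} we get $v(\Delta)\leq 1-\frac1{2e}<v_n$.

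In the remaining case $\one_k\in U$ for some $2\leq k\leq n-1$, so $n\geq 3$. The coordinates of a uniform point of $\frac1{n+1}\Sigma$ are distributed like the first $n$ lengths in Fact \ref{fact-hoeffding} with $N=n$. Taking $b=k$ and $p=\frac{k+1}{n+1}$ we obtain
$$
1-v(\Delta)\geq\rho(j):=\Big(\frac{j-1}{j}\cdot\frac{n}{n+1}\Big)^j,\qquad j=n+1-k\in[2,n-1].
$$
We have $(\log\rho)''(j)=-\frac1{j(j-1)^2}<0$ and $\rho(2)\geq\frac9{64}>e^{-2}>\rho(n)=1-v_n$. Hence $\rho(j)>\rho(n)$, so $v(\Delta)<v_n$.

{\em Step 2. The case $\one\notin U$: integration over slices.}
If $2\cdot\one\in U$, then $v(\Delta)\leq(1-\frac1{2n+2})^n\leq e^{-1/3}<v_n$. Otherwise the vectors $u\in U$ with $u_n\neq 0$ are the $\one+\one_k$ for $k$ in a set $K\subset\{1,\dots,n-1\}$. This set is not empty since $\Delta$ is bounded. For $y=(x_2,\dots,x_{n-1})\in\R^{n-2}_{\geq 0}$ set
$$
r:=n+1-|y|,\qquad c_k:=k-(x_2+\dots+x_k),\qquad c:=\min_{k\in K}c_k ,
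$$
where $c_1=1$. The inequality defined by $\one+\one_k$ reads $2x_1+x_n\leq r+c_k$, and the other elements of $U$ do not involve $x_n$. So the fibre of $\Delta$ over $(x_1,y)$ is empty or equal to $[0,\psi]$ with $\psi=r+c-2x_1$. In the latter case
$$
\int_0^\psi(n+1-|x|)\,dx_n=\psi\Big(r-x_1-\frac\psi2\Big)=\frac{\psi\,(r-c)}2 .
$$
Integrating over $x_1$ and using admissibility, we obtain
\begin{equation}\label{eq-slices}
\vol\Delta\leq\int_\Delta(n+1-|x|)\,dx\leq\frac18\int_{\R^{n-2}_{\geq 0}}(r-c)_+\,(r+c)_+^2\,dy .
\end{equation}

{\em Step 3. Assume that $K=\{1\}$.}
With $s:=(n-|y|)_+$ the integrand in \eqref{eq-slices} is $s^3+4s^2+4s$. Since $\int s^j\,dy=\frac{j!\,n^{n-2+j}}{(n-2+j)!}$ for $j\geq 1$, we get
$$
n!\vol\Delta\leq n^n\Big(2+\frac{n-2}{4(n+1)}\Big).
$$
On the other hand the binomial formula gives
$$
(n+1)^n-(n-1)^n\geq n^n\Big(2+\frac{(n-1)(n-2)}{3n^2}\Big).
$$
For $n=2$ both right hand sides equal $8$. For $n\geq 3$ we have $4(n^2-1)>3n^2$, hence $v(\Delta)<v_n$.

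{\em Step 4. Assume that $K$ contains some $k\geq 2$.}
We have $\int\frac16r_+^3\,dy=(n+1)^n/n!$. So for the probability measure on $\R^{n-2}_{\geq 0}$ with density proportional to $r_+^3$, the inequality \eqref{eq-slices} reads
$$
v(\Delta)\leq\E\,h(c/r),\qquad h(t):=\tfrac34(1-t)_+(1+t)_+^2 .
$$
The function $h$ is non-decreasing on $(-\infty,\frac13]$, and its maximum is $h(\frac13)=\frac89$.

Consider the event $W:=\{c_k\leq 0\}$, and fix $x_3,\dots,x_{n-1}$. If the corresponding slice of $W\cap\{r>0\}$ is not empty, then $r$ runs through an interval $(0,r_0]$ on it. Since $c_k-r$ does not depend on $x_2$, we have $c\leq c_k\leq r-r_0\leq 0$ on this slice. So the mean of $h(c/r)$ over the slice is at most
$$
\frac4{r_0^4}\int_0^{r_0}\frac34\,r_0\,(2r-r_0)_+^2\,dr=\frac12 .
$$
The vector $\frac1{n+1}y$ is distributed like the first $n-2$ lengths in Fact \ref{fact-hoeffding} with $N=n+1$. Taking $b=k-1$ and $p=\frac k{n+1}$, we have $j=n+3-k\geq 4$ and
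$$
\Pr(W)\geq\Big(1-\frac2j\Big)^j\geq\frac1{16}.
$$
In conclusion
$$
v(\Delta)\leq\frac{15}{16}\cdot\frac89+\frac1{16}\cdot\frac12=\frac{83}{96}<0.8646<v_n ,
$$
which finishes the proof.
\end{proof}

\section{Stability}\label{sec-stability}

The next lemma is the jet inequality of \cite[Lemma 2.3]{LZ26}, cf. \cite[Sect.3]{BY26} for normal varieties. We recall its short proof.

\begin{lemma}\label{lem-jets}
In the situation of Setup \ref{setup}, assume that $T_X$ is semistable with respect to an ample divisor $H$. Then $\Delta$ is admissible.
\end{lemma}

\begin{proof}
Fix $k$. Let $C\subset X_\reg$ be a curve cut out by general members of a large multiple of $H$. Then $T_X|_C$ is semistable by Flenner's restriction theorem \cite[Thm.7.1.1]{HL10}. Its degree $d$ is positive, since a multiple of $-K_X$ is linearly equivalent to a non-zero effective divisor.

Let $\sF^j\subset R_k\otimes\sO_C$ be the kernel of the evaluation map to the bundle of jets of order $<j$ of $-kK_{X_\reg}$, restricted to $C$. Then $\sF^j/\sF^{j+1}$ embeds into $(S^j\Omega_X\otimes\sO_X(-kK_X))|_C$, which is semistable of slope $d(k-\frac jn)$. Since $p$ and $C$ are general, the rank of $\sF^j/\sF^{j+1}$ is the number of $\alpha\in\Gamma_k$ with $|\alpha|=j$. Adding up the degrees gives
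$$
0=\deg(R_k\otimes\sO_C)\leq d\sum_{\alpha\in\Gamma_k}\Big(k-\frac{|\alpha|}n\Big).
$$
We conclude by \eqref{eq-equi}.
\end{proof}

\begin{lemma}\label{lem-recognition}
In the situation of Setup \ref{setup}, assume that $\Delta=\Sigma$ (resp. $\Delta=\Sigma'$). Then $X\simeq\PP^n$ (resp. $X\simeq\Bl\PP^n$).
\end{lemma}

\begin{proof}
Let $Y_0$ be $\PP^n$, resp. $\Bl\PP^n$.

{\em Step 1. The anticanonical model.}
By Proposition \ref{prop-structure} we have $\Gamma_k=k\Delta\cap\Z^n$. So the graded ring associated with $\nu$ is the anticanonical ring of $Y_0$, which is generated in degree one. Hence $R$ is generated in degree one. By the Rees construction \cite{And13} there is a flat polarised family over $\C$ with central fibre $(Y_0,-K_{Y_0})$ whose other fibres are isomorphic to $(Y,\sO_Y(1))$, where $Y:=\Proj R$.

Since $Y_0$ is a toric Fano manifold, Bott vanishing gives $H^1(Y_0,T_{Y_0})=0$. Thus $Y\simeq Y_0$. Chern classes are constant in a smooth family, so $\sO_Y(1)\simeq\sO_Y(-K_Y)$.

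{\em Step 2. The map $X\dashrightarrow Y$ is an isomorphism in codimension one.}
Let $\mu:V\to X$ be a resolution such that $R_1$ induces a morphism $g:V\to Y$. Choose an effective $\mu$-exceptional divisor $F_0$ with $H^0(V,-K_V+F_0)=R_1$, and let $F$ be the sum of $F_0$ and of all $\mu$-exceptional prime divisors. Set $L:=-K_V+F$. Since $R$ is generated in degree one, we have $H^0(V,kL)=R_k$ for all $k$. So $L$ is big and $g$ is birational. Write
$$
L\sim g^*(-K_Y)+N,
$$
where $N$ is the fixed part of $|L|$. By construction $N$ contains every $\mu$-exceptional divisor.

All sections of $kL$ vanish along $kN$, so the sheaves $g_*\sO_V(N)\otimes\sO_Y(k)$ and $\sO_Y(k)$ have the same sections for all $k\geq 1$. Hence $g_*\sO_V(N)=\sO_Y$, and $N$ is $g$-exceptional. In particular every $\mu$-exceptional divisor is $g$-exceptional.

As $Y$ is smooth, we have $K_V\sim g^*K_Y+G$, where $G$ is effective, $g$-exceptional and contains every $g$-exceptional divisor. Then $F\sim G+N$. Both sides are effective and $g$-exceptional, so $F=G+N$. Thus every $g$-exceptional divisor is $\mu$-exceptional.

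{\em Step 3. Conclusion.}
By Step 2 the inverse map $Y\dashrightarrow X$ is given by a complete linear system without fixed component, and it contracts no divisor. On $\PP^n$ and $\Bl\PP^n$ a big complete linear system without fixed component is either very ample or contracts the exceptional divisor. Hence $Y\simeq X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume $\vol(-K_X)\geq(n+1)^n-(n-1)^n$. The body $\Delta$ from Setup \ref{setup} is admissible by Lemma \ref{lem-jets}, and $v(\Delta)=\vol(-K_X)/(n+1)^n\geq v_n$. Proposition \ref{prop-steep} excludes the first case of Proposition \ref{prop-structure}, so Proposition \ref{prop-polytopes} applies. Since $X\not\simeq\PP^n$, we have $\Delta\neq\Sigma$ by Lemma \ref{lem-recognition}. Hence $v(\Delta)=v_n$. If $n\geq 3$, then $\Delta=\Sigma'$ and $X\simeq\Bl\PP^n$ by Lemma \ref{lem-recognition}. Conversely $\Bl\PP^n$ has the stated volume.
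\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-degen}]
The morphism $\pi:\mathcal X\to\D$ is smooth along $X_\reg$, so the reflexive restriction of $\sO_{\mathcal X}(-kK_{\mathcal X})$ to $X$ is $\sO_X(-kK_X)$. The fibres of $\pi$ are reduced, so the number of sections of the reflexive restriction of a reflexive sheaf is upper semicontinuous \cite[Lemma 4.5]{HP24}. Hence $\vol(-K_X)\geq(-K_Y)^n$. By Theorem \ref{thm-main} we have $X\simeq Y$ or $X\simeq\PP^n$. In both cases $X$ is smooth, hence diffeomorphic to $Y$, and therefore $X\simeq Y$.
\end{proof}

\section{Examples}\label{sec-examples}

We first check that the bound in Theorem \ref{thm-main} is attained.

\begin{example}\label{ex-blowup}
Let $X=\Bl\PP^n$, with exceptional divisor $E$, and let $H$ be the pull-back of a hyperplane. The automorphism group is transitive on $X\setminus E$. The only non-zero proper subspace of a tangent space which is invariant under the isotropy group is the tangent line of the ruling $X\to\PP^{n-1}$. So the only possible maximal destabilising subsheaf is $T_{X/\PP^{n-1}}\simeq\sO_X(H+E)$.

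With respect to $H-\varepsilon E$, where $0<\varepsilon<1$, this subsheaf has slope $1+\varepsilon^{n-1}$, while $T_X$ has slope $\frac1n(n+1-(n-1)\varepsilon^{n-1})$. Thus $T_X$ is semistable if and only if
$$
(2n-1)\,\varepsilon^{n-1}\leq 1 .
$$
This holds for $\varepsilon=\frac13$. For $n\geq 3$ it fails for the anticanonical value $\varepsilon=\frac{n-1}{n+1}$: the left hand side is $\frac54$ for $n=3$, it is $\frac{189}{125}$ for $n=4$, and it exceeds $9e^{-2}>1$ for $n\geq 5$.
\end{example}

Our second example shares with the klt degenerations of $\PP^n$ the property that $-K_X$ is divisible by $n+1$.

\begin{example}\label{ex-cubic}
Let $n\geq 4$, and let $X\subset\PP(1^n,2,2)$ be the hypersurface defined by
$$
f=x_1y_1+x_2y_2+x_3^3+\dots+x_n^3 ,
$$
where the $x_i$ have weight one and the $y_j$ have weight two. Then $X$ is a terminal Fano variety with $\mathrm{Cl}(X)=\Z H$, $-K_X\sim(n+1)H$ and $H^n=\frac34$. Its tangent sheaf is stable.
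\end{example}

\begin{proof}
The affine cone $\hat X\subset\C^{n+2}$ has dimension $n+1\geq 5$ and an isolated singularity, so it is factorial by Grothendieck's theorem \cite[Exp.~XI]{SGA2}. The $\C^*$-action is free outside the plane $\{x=0\}$, which has codimension $n-1$ in $\hat X$. So $\mathrm{Cl}(X)$ is generated by the class $H$ of $\sO_X(1)$. We have $H^n=\frac3{2\cdot 2}$, and $-K_X\sim(n+4-3)H$ by adjunction. The singular locus of $X$ is the line $\{x=0\}$, along which $X$ is locally isomorphic to $\C\times(\C^{n-1}/\pm 1)$. This is terminal for $n\geq 4$.

For stability we use twisted forms, as in \cite{PW95}. Let $\sF\subset\Omega^{[1]}_X$ be a subsheaf of rank $0<r<n$ with determinant $\sO_X(-tH)$. It defines a non-zero $r$-form $\sigma$ of weight $t$ on $\hat X\setminus\{x=0\}$ whose contraction with the Euler vector field is zero. The form $\sigma$ extends to the manifold $\hat X\setminus 0$.

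The Jacobian ideal of $f$ has grade $n+1$ in $\sO_{\hat X}$, so wedging with $df$ gives an exact Koszul complex
$$
0\to\sO_{\hat X}\to\Omega^1_{\C^{n+2}}|_{\hat X}\to\dots\to\Omega^r_{\C^{n+2}}|_{\hat X}\to\Omega^r_{\hat X}\to 0 .
$$
Hence $\Omega^r_{\hat X}$ has depth at least $n+1-r\geq 2$ at the origin, and $\sigma$ is the restriction of a polynomial form of weight $t$.

If $t\leq r$, this polynomial form is a constant form in $dx_1,\dots,dx_n$. The $x_i$ are algebraically independent on $\hat X$, so the contraction of $\sigma$ with the Euler vector field is then non-zero, a contradiction. Thus $\frac tr\geq\frac{r+1}r>\frac{n+1}n$, which proves stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-anticanonical}]
The first statement is Example \ref{ex-cubic}. The smooth quadric of dimension $n\geq 3$ has degree $2n^n$, and its tangent bundle is semistable because the isotropy representation is irreducible. This gives the lower bound for $M_n$, since $\frac34(n+1)^n>2n^n$ is equivalent to $(1+\frac1n)^n>\frac83$, that is, to $n\geq 26$.

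Now let $X$ be a normal projective $n$-fold with semistable tangent sheaf and $\vol(-K_X)\geq 2n^n$. Its body $\Delta$ is admissible and $v(\Delta)>\frac2e>0.714$. By Proposition \ref{prop-steep} we are in the second case of Proposition \ref{prop-structure}, and the entries of all $u\in U$ are bounded by an absolute constant. So there are only finitely many possibilities for $\Delta$, and $M_n$ is attained. By Example \ref{ex-blowup} it is not attained by $\Bl\PP^n$. The strict upper bound now follows from Theorem \ref{thm-main}.
\end{proof}

\end{document}
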